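\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue!55!black,citecolor=blue!55!black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Rcal}{\mathcal R}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Vcal}{\mathcal V}
\DeclareMathOperator{\LP}{LP}
\DeclareMathOperator{\len}{len}

\title{A Short Proof of the $5/2$ Lower Bound\\ for Packing and Piercing Rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wegner's conjecture that $\tau\le 2\nu-1$ for axis-parallel rectangles was disproved by Ajwani, Gajjala, Raman and Ray. They found triangle-free families for which both $\tau/\nu$ and the integrality gap of the clique-LP are at least $5/2-\varepsilon$. We give a short, self-contained proof of their theorem. After a small change to their construction, the case analysis at the center of their proof can be replaced by the fact that an interval with integer endpoints and length $\ell$ contains $\ell+1$ integers.
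\end{abstract}

\section{Introduction}

Let $\Rcal$ be a finite family of axis-parallel rectangles. Its packing number $\nu(\Rcal)$ is the maximum number of pairwise-disjoint members, and its piercing number $\tau(\Rcal)$ is the fewest points needed to meet every member. In 1965 Wegner~\cite{wegner} conjectured that
\[
  \tau(\Rcal)\le 2\nu(\Rcal)-1 .
\]
Correa, Feuilloley, P\'erez-Lantero and Soto~\cite{correa} report families, due to Jel\'inek, with $\tau/\nu$ tending to $2$. For the maximum independent set of rectangles problem (MISR), Caoduro, Cslovjecsek, Pilipczuk and W\k{e}grzycki~\cite{caoduro} showed that the integrality gap of the clique-LP can approach $2$ already for segments.

Ajwani, Gajjala, Raman and Ray~\cite{agrr} refuted the conjecture and raised both ratios to $5/2-\varepsilon$ using triangle-free families. They also showed that the integrality gap of such families never exceeds $3$. Their lower bound rests on a gadget called a \emph{package}, which descends from the filter-beds of Asplund and Gr\"unbaum~\cite{ag}. A package is a system of rectangles and ports subject to five conditions. The hardest condition bounds the independence number for every set of available ports. It is verified by splitting the set into blocks and distinguishing cases according to where each block begins and ends \cite[Proposition~4.2]{agrr}.

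Bal~\cite{bal} also reaches the limit $5/2$, by iterating a grid construction and building fractional solutions recursively. His families contain triangles after the first iteration.

\subsection{Our contribution}

We give a simpler proof of the main theorem of~\cite{agrr}.

\begin{theorem}[{\cite[Theorem~1.1]{agrr}}]\label{thm:main}
Let $\varepsilon>0$. Some triangle-free family $\Rcal$ of axis-parallel rectangles has clique-LP integrality gap at least $5/2-\varepsilon$ and satisfies $\tau(\Rcal)\ge(5/2-\varepsilon)\,\nu(\Rcal)$.
\end{theorem}

Two ingredients come from~\cite{agrr}: stacking staggered five-cycles, and letting horizontal and vertical stacks compete for the cells of a grid. We alter the five-cycles in two ways. First, adjacent rectangles only touch, on a line with integer $x$-coordinate, much as collinear segments meet in a point in~\cite{caoduro}. This makes ports unnecessary. Second, the leftmost rectangle of each cycle extends to the left edge of the grid, so that every rectangle of the stack meets one of three fixed lines.

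The new step is to charge an independent set to the \emph{lines of contact}, and then compare the number of charged lines with the length covered. Each five-cycle has two lines of its own, so the cycles are treated one at a time, and the case analysis disappears. The way a five-cycle is charged to two lines also occurs, for a different purpose, in \cite[Section~6]{bal}.

\paragraph{Paper organization.}
Section~\ref{sec:prelim} sets up notation, and Section~\ref{sec:main} contains the entire proof of Theorem~\ref{thm:main}. Two optional complements follow. Section~\ref{sec:exact} recovers the exact parameters of~\cite{agrr}, including a counterexample with $64$ rectangles. Section~\ref{sec:gadgets} shows that other gadgets can take the place of the five-cycle. We end with open problems in Section~\ref{sec:conclusion}.

\section{Preliminaries}\label{sec:prelim}

Rectangles are closed and axis-parallel, with positive width and height. The \emph{$x$-range} and \emph{$y$-range} of a rectangle are its projections on the two axes. For a finite union $X$ of intervals, $\len(X)$ is its total length.

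A family is \emph{independent} if its members are pairwise disjoint, and \emph{triangle-free} if no three members intersect pairwise. The clique-LP maximizes $\sum_{R\in\Rcal}x_R$ over $x\ge0$, subject to the constraint that every pairwise intersecting subfamily has total weight at most $1$. We write $\LP(\Rcal)$ for its value. The integrality gap is $\LP(\Rcal)/\nu(\Rcal)$.

In a triangle-free family the constant vector $1/2$ is feasible, and each point meets at most two rectangles. Such a family therefore satisfies
\begin{equation}\label{eq:half}
  \LP(\Rcal)\ge|\Rcal|/2
  \qquad\text{and}\qquad
  \tau(\Rcal)\ge|\Rcal|/2 .
\end{equation}

\section{Instances with integrality gap close to \texorpdfstring{$5/2$}{5/2}}\label{sec:main}

\noindent{\bf Construction.}
Fix an integer $m\ge2$ and put $k=2m$. For $t=1,\ldots,m-1$, let $Z_t$ consist of the following five rectangles.
\begin{center}
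\begin{tabular}{cccccc}
\toprule
 & $A_t$ & $B_t$ & $C_t$ & $D_t$ & $E_t$\\
\midrule
$x$-range & $[0,t]$ & $[t,m]$ & $[m,m+t]$ & $[m+t,2m]$ & $[t,m+t]$\\
$y$-range & $[0,3]$ & $[2,3]$ & $[2,3]$ & $[0,3]$ & $[0,1]$\\
\bottomrule
\end{tabular}
\end{center}
Rectangles that are consecutive in the cyclic order $A_t,B_t,C_t,D_t,E_t$ touch along a vertical side, and the other pairs are disjoint. So the intersection graph of $Z_t$ is a five-cycle.

For $i,j\in\{1,\ldots,k\}$, \emph{row $i$} is the open strip $i-1<y<i$, \emph{column $j$} is the open strip $j-1<x<j$, and their intersection is a \emph{cell}. In every row, place one copy of each of $Z_1,\ldots,Z_{m-1}$. Keep the $x$-ranges unchanged, and squeeze the copies vertically into pairwise-disjoint horizontal bands, as in Figure~\ref{fig:row}. Let $\Hcal$ be the resulting family, let $\Vcal$ be its mirror image in the line $y=x$, and put $\Fcal=\Hcal\cup\Vcal$. By construction:
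\begin{enumerate}[label=(\alph*),itemsep=0.1em,topsep=0.3em]
\item each member of $\Hcal$ lies in a row, and its $x$-range has integer endpoints in $[0,k]$;
\item $\Hcal$ is triangle-free, and the $x$-ranges of two intersecting members share only one point.
\end{enumerate}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[x=1.45cm,y=0.36cm,font=\scriptsize]
  \foreach \x in {0,4,8}{\draw[dashed] (\x,3) -- (\x,16);}
  \foreach \s in {1,2,3}{
    \draw[fill=blue!15]   (0,{4*\s})      rectangle (\s,{4*\s+3})     node[midway] {$A_{\s}$};
    \draw[fill=orange!25] (\s,{4*\s+2})   rectangle (4,{4*\s+3})      node[midway] {$B_{\s}$};
    \draw[fill=green!20]  (4,{4*\s+2})    rectangle ({4+\s},{4*\s+3}) node[midway] {$C_{\s}$};
    \draw[fill=purple!15] ({4+\s},{4*\s}) rectangle (8,{4*\s+3})      node[midway] {$D_{\s}$};
    \draw[fill=red!15]    (\s,{4*\s})     rectangle ({4+\s},{4*\s+1}) node[midway] {$E_{\s}$};
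  }
  \draw (0,3) -- (8,3);
  \foreach \x in {0,...,8}{\node[below=2pt] at (\x,3) {$\x$};}
  \foreach \x in {1,2,3,5,6,7}{\fill (\x,3) circle (1.8pt);}
\end{tikzpicture}
\caption{One row for $m=4$, stretched vertically. The dots are the marks used in Step~3. Every rectangle meets a dashed line.}
\label{fig:row}
\end{figure}

\begin{theorem}\label{thm:family}
The family $\Fcal$ is triangle-free, has $20m(m-1)$ members, and satisfies $\nu(\Fcal)\le4m^2$.
\end{theorem}

\begin{proof}
Each of the $2m$ rows and $2m$ columns contributes $5(m-1)$ rectangles, which gives the size.

\medskip\noindent\emph{Step 1: there is no triangle.}
By symmetry and (b), we need only exclude a triangle with two members in $\Hcal$ and one in $\Vcal$. The member of $\Vcal$ lies in some column $j$. The $x$-ranges of the other two meet $(j-1,j)$, so by (a) they both contain $[j-1,j]$. This contradicts (b).

\medskip\noindent\emph{Step 2: rows and columns share the cells.}
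Let $I\subseteq\Fcal$ be independent. Let $X_i$ be the union of the $x$-ranges of the members of $I\cap\Hcal$ in row $i$, and let $Y_j$ be the union of the $y$-ranges of the members of $I\cap\Vcal$ in column $j$. By (a), exactly $\len(X_i)$ cells of row $i$ are crossed from left to right by members of $I\cap\Hcal$. Likewise, exactly $\len(Y_j)$ cells of column $j$ are crossed from bottom to top by members of $I\cap\Vcal$. No cell is crossed both ways, since the two rectangles would intersect. Hence
\begin{equation}\label{eq:cells}
  \sum_{i=1}^k\len(X_i)+\sum_{j=1}^k\len(Y_j)\le k^2 .
\end{equation}

\noindent\emph{Step 3: counting in one row.}
Let $J$ be the set of members of $I\cap\Hcal$ in row $i$. Call an integer a \emph{mark} if it is not a multiple of $m$. We claim that
\begin{equation}\label{eq:row}
  |J|\;\le\;\#\{\text{marks in }X_i\}\;\le\;\len(X_i).
\end{equation}

For the first inequality, give $Z_t$ the marks $t$ and $m+t$. Different cycles receive different marks. Every $x$-range in $Z_t$ contains one of these two marks. Two disjoint members of $Z_t$ together cover both, because only the touching pair $C_t,D_t$ misses $t$, and only the touching pair $A_t,B_t$ misses $m+t$. Since $J$ has at most two members in a five-cycle, $X_i$ contains at least $|J\cap Z_t|$ of the marks of $Z_t$. Now sum over $t$.

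For the second inequality, note that every $x$-range in the table contains $0$, $m$ or $2m$. So does every connected component of $X_i$. A component of length $\ell$ contains $\ell+1$ integers, and hence at most $\ell$ marks. Summing over the components proves~\eqref{eq:row}.

\medskip
By symmetry, column $j$ contains at most $\len(Y_j)$ members of $I\cap\Vcal$. Thus \eqref{eq:cells} gives $|I|\le k^2=4m^2$.
\end{proof}

By \eqref{eq:half} and Theorem~\ref{thm:family}, both $\LP(\Fcal)/\nu(\Fcal)$ and $\tau(\Fcal)/\nu(\Fcal)$ are at least
\[
  \frac{10m(m-1)}{4m^2}=\frac52-\frac{5}{2m}.
\]
Taking $m\ge 5/(2\varepsilon)$ proves Theorem~\ref{thm:main}.

\section{Exact parameters and a 64-rectangle counterexample}\label{sec:exact}

The packages of~\cite{agrr} contain three rectangles besides the five-cycles. Restoring them gives the same sizes and bounds as in that paper.

\begin{proposition}
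For each $m\ge2$, some triangle-free family of $4m(5m-2)$ rectangles has $\nu\le4m^2$. Its integrality gap and its ratio $\tau/\nu$ are therefore at least $5/2-1/m$.
\end{proposition}

\begin{proof}
Use two more bands in every row. One holds touching rectangles $P,Q$ with $x$-ranges $[0,m]$ and $[m,2m]$. The other holds a rectangle $U$ with $x$-range $[0,2m]$. Add the mirror images to $\Vcal$. Properties (a) and (b) still hold, so Steps~1 and~2 apply, and it remains to check that $|J|\le\len(X_i)$.

If $U\in J$, then $|J|\le2(m-1)+2=2m=\len(X_i)$. If $J$ contains none of $P,Q,U$, then Step~3 applies as it stands. Otherwise exactly one member of $J$ lies outside the cycles, and it is $P$ or $Q$. Its component of $X_i$ contains two multiples of $m$, so Step~3 bounds the other members by $|J|-1\le\#\{\text{marks in }X_i\}\le\len(X_i)-1$.
\end{proof}

For $m=2$ we obtain $64$ rectangles with $\nu\le16$ and $\tau\ge32$, as in~\cite{agrr,bal}.

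\section{Replacing the five-cycle}\label{sec:gadgets}

Call a nonempty triangle-free family a \emph{gadget} if the $x$-ranges of any two intersecting members share only one point. If we accept much larger instances, we can use any gadget in place of the five-cycle. We replace staggering by copies at many scales, and Step~3 by the standard argument with maximal $q$-adic intervals.

\begin{proposition}\label{prop:gadget}
For every gadget $\Gcal$ and every $\varepsilon>0$, some triangle-free family has integrality gap and ratio $\tau/\nu$ at least $|\Gcal|/\nu(\Gcal)-\varepsilon$.
\end{proposition}

\begin{proof}
After an order-preserving change of the $x$-axis, all $x$-ranges in $\Gcal$ have integer endpoints in $[0,q]$ for some integer $q\ge2$. Fix $L\ge1$ and put $k=q^L$. For $0\le\ell\le L$, cut $[0,k]$ into closed intervals of length $q^\ell$, called the \emph{blocks} of level $\ell$. For every block $K$ of positive level, place $\len(K)$ copies of $\Gcal$ in each row, stretched so that $[0,q]$ maps onto $K$. Give each copy its own band. This defines a family $\Hcal$ that satisfies (a) and (b) and has $Lk$ copies per row. Define $\Fcal$ as before. Then $|\Fcal|=2Lk^2|\Gcal|$, and Steps~1 and~2 apply.

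We count the copies in row $i$ that contain a member of $I$. Let $K$ be the block of such a copy. At each level, the blocks contained in $X_i$ have total length at most $\len(X_i)$. So at most $L\len(X_i)$ copies have $K\subseteq X_i$.

Suppose instead that $K\not\subseteq X_i$. One of the $q$ blocks just below $K$ still lies in $X_i$, and it is maximal among the blocks contained in $X_i$. These maximal blocks have disjoint interiors, so their total length is at most $\len(X_i)$. Their parents therefore carry at most $q\len(X_i)$ copies.

Each copy contains at most $\nu(\Gcal)$ members of $I$, and columns are symmetric. By \eqref{eq:cells}, $\nu(\Fcal)\le(L+q)\,\nu(\Gcal)\,k^2$. By \eqref{eq:half}, both ratios are at least $\frac{L}{L+q}\cdot\frac{|\Gcal|}{\nu(\Gcal)}$. Take $L$ large.
\end{proof}

\section{Conclusion and open problems}\label{sec:conclusion}

The bound $5/2$ comes from a simple count: five rectangles share two marks, and the marks covered never outnumber the cells crossed. We leave two questions.
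\begin{itemize}
\item Is there a gadget $\Gcal$ with $|\Gcal|>\frac52\,\nu(\Gcal)$? By Proposition~\ref{prop:gadget}, a single example would improve Theorem~\ref{thm:main}.
\item Where between $5/2$ and the upper bound $3$ of~\cite{agrr} is the supremum of the integrality gap over triangle-free families?
\end{itemize}

\end{document}
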